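# Strongly aperiodic subshifts of finite type on Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an Artin group admits a strongly aperiodic subshift of finite type if and only if it is one-ended and has solvable word problem. We also determine which Artin groups are self-simulable.

## §0 Introduction

In [Be] Berger found finitely many local rules which are obeyed by some colorings of $\mathbf Z^2$, but by no periodic one. On a general group such rules define a *strongly aperiodic subshift of finite type* if they have solutions and no solution is preserved by a nontrivial element. There are two known obstructions for an infinite finitely presented group: it must be one-ended (Cohen [Co]), and its word problem must be solvable (Jeandel [J]). It has been conjectured that these conditions are sufficient; see [ABH, Conjecture 1]. This is known, for example, for hyperbolic groups [CGR] and for generalized Baumslag–Solitar groups [ABH].

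For Artin groups there are partial results. By [ABH], every Artin group other than $\mathbf Z$ has local rules whose solutions all have infinite orbits, and the conjecture holds for dihedral Artin groups. Further cases come from self-simulable groups, introduced by Barbieri, Sablik and Salo [BSS]. They treated the braid groups on at least seven strands and some right-angled Artin groups. Blot and Salo [BS] then showed that a nonabelian right-angled Artin group is self-simulable exactly when its graph has no disconnecting clique. Self-simulation alone cannot settle the conjecture, since a proper amalgam over a finitely generated abelian group is never self-simulable [BBSS].

Here we prove the conjecture for all Artin groups: *an Artin group admits a strongly aperiodic subshift of finite type if and only if it is one-ended and has solvable word problem* (Theorem 6). We do not solve the word problem itself. Its known cases give such subshifts on all one-ended Artin groups that are of FC type, of Euclidean type, or of dimension two. On the way we extend the classification of Blot and Salo to all Artin groups, with no assumption on the word problem (Theorem 5).

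We cut the defining graph along sets of commuting generators. This presents the group as a tree of groups in which each vertex group is self-simulable or of a very simple form. Periods that fix a vertex of the Bass–Serre tree are excluded inside the vertex groups. Dranishnikov and Schroeder [DS, §3] exclude hyperbolic isometries of a tree by coloring its vertices with a non-periodic sequence of the distance to a root. We need a version of this coloring that is given by local rules. So we attach to each vertex a whole shifted copy of the Morse–Thue sequence, written along the levels of a homomorphism onto $\mathbf Z$. A shift by one across an edge is then a local condition.

We begin with general facts on colorings (§1) and a combination theorem for trees of groups (§2). Next we show how to enlarge a self-simulable group along a path of commuting elements (§3), and we apply this to Artin groups (§4). The main theorem is proved in §5.

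## §1 Colorings of finite type

Groups are finitely generated unless they arise as kernels. A *coloring* of $G$ is a map $\phi:G\to F$ to a finite set, and $G$ acts on colorings by $(g\phi)(x)=\phi(g^{-1}x)$. A *local condition* at $g$ is a condition on the values $\phi(gx)$, where $x$ runs over a fixed finite set.

DEFINITION. A *subshift* is a closed invariant subset of $F^G$. It is of *finite type* if it consists of the colorings that satisfy a given local condition at every $g\in G$. It is *sofic* if it is a continuous equivariant image of a subshift of finite type. It is *strongly aperiodic* if it is nonempty and $G$ acts on it freely.

After enlarging the set of colors of the cover, we may assume that the map onto a sofic subshift is induced by a map of colors. A cover of a strongly aperiodic subshift is strongly aperiodic. Thus it is enough to construct sofic examples.

Let $H\subset G$ be a subgroup and $Y\subset F^H$ a subshift. The *induced* subshift $Y^G$ consists of the colorings $\phi$ such that $h\mapsto\phi(gh)$ belongs to $Y$ for every $g\in G$.

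**Proposition 1.**

1. *Finite products, intersections and unions of sofic subshifts are sofic.*
2. *If $Y$ is sofic, so is $Y^G$. If $Y$ is strongly aperiodic, then $Y^G$ is nonempty, and no coloring in $Y^G$ is fixed by a nontrivial element conjugate into $H$.*
3. *Let $P,Q$ be local conditions and let $v\in G$. The rule "if $P$ holds at $g$, then $Q$ holds at $gv^i$ for all $i\ge0$" defines a sofic subshift.*

*Proof.* (1) For products and intersections take tuples of colorings from the covers, with equal images in the second case. For unions give the covers disjoint sets of colors, and require that neighbors in the Cayley graph use the same set.

(2) The left cosets of $H$ can be colored independently. Hence a cover of $Y$ induces a cover of $Y^G$, and $Y^G$ is nonempty if $Y$ is. If $ghg^{-1}$ fixes $\phi$, where $h\in H$, then $h$ fixes the coloring $x\mapsto\phi(gx)$ of $H$.

(3) Add a flag. Require it to be raised wherever $P$ holds. If it is raised at $g$, require that $Q$ holds at $g$ and that it is raised at $gv$. ∎

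We shall describe colorings with several components by listing conditions on them. By (1), conditions that are sofic separately are sofic together.

Let $M\subset\{0,1\}^{\mathbf Z}$ be the set of sequences all of whose finite subwords occur in the Morse–Thue sequence $01101001\dots$. It is a nonempty subshift. It has no periodic elements, since the Morse–Thue sequence contains no cubes.

**Theorem 1** [Moz]. *The colorings $(i,j)\mapsto y(i)$, $y\in M$, form a sofic subshift on $\mathbf Z^2$.*

This is also a special case of the main results of [AS] and [DRS].

DEFINITION. An epimorphism $\chi:G\to\mathbf Z$ is a *height* if the subshift $\chi^*M=\{y\circ\chi\mid y\in M\}$ is sofic.

Note that a coloring in $\chi^*M$ is fixed only by elements of $\ker\chi$.

**Proposition 2.** *Suppose that $\ker\chi$ is finitely generated and that $\chi(P)=\mathbf Z$ for some subgroup $P\cong\mathbf Z^2$. Then $\chi$ is a height.*

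*Proof.* To be constant on the cosets of $\ker\chi$ is a local condition. It says that $\phi=y\circ\chi$ for some $y\in\{0,1\}^{\mathbf Z}$. In a suitable basis of $P$ we have $\chi(i,j)=i$, so $Y=(\chi|_P)^*M$ is sofic by Theorem 1. Finally, $y\circ\chi\in Y^G$ if and only if $y\in M$. ∎

DEFINITION. A subgroup $C\subset G$ is *special* if the zero function and the characteristic functions of the left cosets of $C$ form a sofic subshift.

For $C=\{1\}$ this is the special symbol property of Dahmani and Yaman [DY].

A subset of $G$ is *rational* if it is the set of values of the words accepted by a finite automaton. Finitely generated subgroups are rational, and so are finite unions and products of rational sets.

**Proposition 3.** *If $C$ is finitely generated and $G\setminus C$ is rational, then $C$ is special.*

*Proof.* Take an automaton for $G\setminus C$. Color $g$ by a number $\mu(g)\in\{0,1\}$ and a set $R(g)$ of states, subject to the following local conditions:

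- $\mu(gc)=\mu(g)$ for each generator $c$ of $C$;
- if $\mu(g)=1$, then $R(g)$ contains the initial state and no accepting state;
- if $q\in R(g)$ and the letter $s$ leads from $q$ to $q'$, then $q'\in R(gs)$.

Suppose that $\mu(g)=\mu(g')=1$ and $g^{-1}g'\notin C$. Following an accepted word from $g$ to $g'$, we find an accepting state in $R(g')$, which is impossible. So $\mu$ is zero or the characteristic function of a coset.

Conversely, let $\mu$ be the characteristic function of $g_0C$. Let $R(g)$ consist of the states reached from the initial state by words $w$ with $g\in g_0Cw$. For $g\in g_0C$ these words represent elements of $C$, so they are not accepted. Thus all three conditions hold. For $\mu=0$ take $R=\emptyset$. ∎

## §2 Aperiodic colorings of trees of groups

Let $G$ be the fundamental group of a finite tree of groups, with vertex groups $G_i$ and edge groups $G_e$. The vertices of its Bass–Serre tree $\mathcal T$ are the cosets $gG_i$. For $e=\{i,j\}$ the edge $gG_e$ joins $gG_i$ to $gG_j$. An element of $G$ either fixes a vertex of $\mathcal T$ or translates along an axis [Se].

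**Theorem 2.** *Let $\chi:G\to\mathbf Z$ be a homomorphism. Suppose that*

1. *$\chi(G_e)=\mathbf Z$ for every edge $e$;*
2. *the restriction of $\chi$ to every vertex group is a height;*
3. *every edge group is special in both adjacent vertex groups;*
4. *every vertex group $G_i$ admits a strongly aperiodic subshift of finite type $Y_i$.*

*Then $G$ admits a strongly aperiodic subshift of finite type.*

*Proof.* We use colorings with components $\phi,\psi_i,\alpha_e,\omega_i$, subject to five conditions.

(a) *On every vertex coset, $\phi$ has the form $y\circ\chi$ with $y\in M$.*

This condition is sofic by (2) and Proposition 1. Two adjacent vertex cosets contain a common edge coset, on which $\chi$ takes all values. So they carry the same $y$, and hence $\phi\in\chi^*M$.

(b) *On every coset $p=gG_i$, the coloring $\psi_i$ has the form $y_p\circ\chi$ with $y_p\in M$.*

This is sofic for the same reason. It attaches a unique sequence $y_p$ to every vertex $p$ of $\mathcal T$.

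(c) *For $e=\{i,j\}$, the map $\alpha_e:G\to\{i,j\}$ is constant on the left cosets of $G_e$. If each edge $gG_e$ is oriented towards $gG_{\alpha_e(g)}$, then at most one edge leaves each vertex of $\mathcal T$.*

To see that this is sofic, let $\mu_{i,e}$ be the characteristic function of the set $\{\alpha_e\ne i\}$. The condition says that on each coset $gG_i$ at most one of the functions $\mu_{i,e}$, $e\ni i$, is nonzero, and that this one is the characteristic function of a coset of $G_e$. By (3) this describes a finite union of sofic subshifts on $G_i$.

(d) *If an edge of $\mathcal T$ is oriented from $p$ to $q$, then $y_q(n)=y_p(n+1)$ for all $n$.*

Choose $c_e\in G_e$ with $\chi(c_e)=1$. Since $\chi$ takes all values on every edge coset, (d) amounts to a local condition: if $e=\{i,j\}$ and $\alpha_e(g)=j$, then $\psi_j(g)=\psi_i(gc_e)$.

(e) *$\omega_i\in Y_i^G$ for every $i$.*

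These conditions define a sofic subshift. It is nonempty. Indeed, fix $y\in M$ and a vertex $o$ of $\mathcal T$, orient all edges towards $o$, and put
$$\phi=y\circ\chi,\qquad y_p(n)=y\big(n-d(p,o)\big).$$
The components $\omega_i$ are chosen independently.

Now suppose that $\gamma\in G$ fixes a coloring satisfying (a)–(e). By (a), $\chi(\gamma)=0$. Therefore $y_{\gamma p}=y_p$ for every vertex $p$. Also $\gamma$ preserves the orientation of $\mathcal T$.

Assume that $\gamma$ translates along an axis by $\ell>0$. Suppose that both edges of the axis at a vertex $p$ enter $p$. Then the same happens at $\gamma p$, so some vertex between $p$ and $\gamma p$ is left by two edges. This contradicts (c). Hence all edges of the axis point the same way. For a vertex $p$ of the axis, (d) gives
$$y_p(n)=y_{\gamma p}(n)=y_p(n\pm\ell)\quad\text{for all } n.$$
This is impossible, since $M$ has no periodic elements.

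So $\gamma$ is conjugate into a vertex group. By (e) and Proposition 1, $\gamma=1$. ∎

## §3 Self-simulable groups

A set $X\subset\{0,1\}^{\mathbf N}$ is *effectively closed* if its complement is a recursively enumerable union of cylinders. An action of $G$ on such a set is *effective* if every element acts by a computable map.

DEFINITION [BSS]. A group $G$ is *self-simulable* if every effective action of $G$ is a continuous equivariant image of a subshift of finite type on $G$.

We use the following known results.

**Theorem 3.** *Let $G$ be a recursively presented group.*

1. [BSS] *If $G$ is a direct product of two nonamenable groups, then it is self-simulable.*
2. [BS] *If $G$ is the right-angled Artin group of a cycle of length at least four, then it is self-simulable.*
3. [BSS], [BBSS, §2.2] *Let $G$ be self-simulable. Then every subshift defined by a recursively enumerable list of forbidden patterns is sofic. Here the positions in a pattern are given by words in the generators. If moreover $G$ has solvable word problem, then it admits a strongly aperiodic subshift of finite type.*
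4. [BBSS] *If $G$ is infinite and amenable, or is a proper amalgam over a finitely generated amenable subgroup, then it is not self-simulable.*

The next lemma enlarges a self-simulable group. Storing a point of the action together with its translates comes from [BSS]. Choosing the directions of storage by the normal form of a right-angled Artin group comes from [BS].

**Lemma 1.** *Let $n\ge2$, and let $v_0,\dots,v_n\in G$ be the standard generators of a subgroup $R$ that is the right-angled Artin group of the path $v_0-v_1-\dots-v_n$. Suppose that $G$ is generated by $R$ and a recursively presented self-simulable subgroup $K$ containing $v_0$ and $v_n$. Then $G$ is self-simulable.*

*Proof.* Let $G$ act effectively on $X\subset\{0,1\}^{\mathbf N}$. Put $B=\{0,1\}^n$, and denote the coordinates of $b\in B$ by $b[0],\dots,b[n-1]$. The *record* of $x\in X$ is the sequence $r(x)\in B^{\mathbf N}$ with
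$$r(x)_i=\big(x_i,\ (v_1^{-1}x)_i,\ \dots,\ (v_{n-1}^{-1}x)_i\big).$$

First we define a subshift $Z$ on $K$. Its colorings are triples $(I,p_0,p_n)$, where $I(k)$ is a nonempty subset of $\{0,n\}$ and $p_0(k),p_n(k)\in B$. A triple belongs to $Z$ if there is $x\in X$ such that
$$p_j(kv_j^i)=r(k^{-1}x)_i\qquad\text{for all } k\in K,\ j\in I(k),\ i\ge0. \tag{$*$}$$
This condition is invariant under $K$.

A finite pattern, with positions given by words, imposes finitely many of the equations $(*)$ on $x$. Their solutions form an effectively closed set, uniformly in the pattern. By compactness, the patterns for which this set is empty can be enumerated. Again by compactness, forbidding these patterns defines exactly $Z$. Hence $Z$ is sofic by Theorem 3(3).

Now color each $g\in G$ by letters
$$p_0(g),\dots,p_n(g),\ q_1(g),\dots,q_n(g)\in B$$
and by a set $J(g)\subset\{0,\dots,n\}$. The complement of $J(g)$ must be empty, or consist of one index, or consist of two consecutive indices. Since $n\ge 2$, the set $J(g)$ meets $\{0,n\}$. We impose the following conditions for all $g\in G$.

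(a) $q_j(gv_{j-1})=q_j(gv_j)$ for $1\le j\le n$.

(b) If $j-1,j\in J(g)$, then $p_l(gv_l^i)=q_j(gv_l^i)$ for $l\in\{j-1,j\}$ and all $i\ge0$.

(c) Let $0<j<n$ and $l=j\pm1$. If $l\in J(g)$, then $l\in J(gv_j)$ and
$$p_l(gv_l^i)[j]=p_l(gv_l^iv_j)[0]\quad\text{for all } i\ge0.$$

(d) $(J\cap\{0,n\},p_0,p_n)\in Z^G$.

By Proposition 1 they define a sofic subshift $W$. We show that $W$ maps onto $X$.

Take a coloring in $W$. For $j\in J(g)$, call the sequence $(p_j(gv_j^i))_{i\ge0}$ the *$j$-th tape* at $g$. Since $v_{j-1}$ and $v_j$ commute, (a) gives $q_j(gv_{j-1}^i)=q_j(gv_j^i)$ for all $i\ge0$. So by (b), tapes at $g$ with consecutive indices coincide.

Every index in $J(g)$ is joined to $0$ or to $n$ by consecutive indices in $J(g)$. Hence, by (d), all tapes at $g$ are equal to the record of a single point $x_g\in X$. Condition (d) also gives
$$x_{gk}=k^{-1}x_g\qquad(k\in K).$$

Let $0<j<n$. At least one index $l=j\pm1$ lies in $J(g)$. Since $v_l$ commutes with $v_j$, condition (c) compares coordinate $j$ of a tape at $g$ with coordinate $0$ of a tape at $gv_j$. Thus $x_{gv_j}=v_j^{-1}x_g$.

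It follows that $x_g=g^{-1}x_1$ for all $g\in G$. So the map $W\to X$ that sends a coloring to $x_1$ is equivariant. It is clearly continuous.

It remains to prove surjectivity. For $\rho\in R$, let $E(\rho)$ be the set of $j$ such that some shortest word for $\rho$ ends in $v_j^{\pm1}$. We use two standard consequences of the normal form in $R$.

- The generators $v_j$, $j\in E(\rho)$, commute pairwise.
- Every left coset of $\langle v_{j-1},v_j\rangle$ has a unique shortest element $\rho_0$. For $\rho=\rho_0v_{j-1}^av_j^b$, we have $j-1\notin E(\rho)$ exactly when $a=0$, and $j\notin E(\rho)$ exactly when $b=0$.

Choose representatives $g_0$ of the left cosets of $R$ in $G$, and let $J(g_0\rho)$ be the complement of $E(\rho)$. By the first fact these sets have the required form. The second fact has three consequences:

- each coset of $\langle v_j\rangle$ contains exactly one $g$ with $j\in J(g)$;
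- each coset of $\langle v_{j-1},v_j\rangle$ contains exactly one $g$ with $j-1,j\in J(g)$;
- for $l=j\pm1$, if $l\in J(g)$ then $l\in J(gv_j)$.

So, given $x\in X$, we may put
$$p_j(gv_j^i)=r(g^{-1}x)_i\qquad\text{if } j\in J(g),\ i\ge0,$$
$$q_j(gv_{j-1}^av_j^b)=r(g^{-1}x)_{a+b}\qquad\text{if } j-1,j\in J(g),\ a+b\ge0.$$
In all other places we put one fixed letter of $B$. Then $q_j(gv_{j-1}^av_j^b)$ depends only on $g$ and $a+b$, which gives (a), and (b) is immediate. Every tape at $g$ equals $r(g^{-1}x)$, which gives (c) and (d). This coloring is mapped to $x$. ∎

**Corollary 1.** *Let $K$ be a recursively presented self-simulable subgroup of a group, and let $v,v'\in K$ generate a free group of rank two. If $s$ has infinite order and commutes with $v$ and $v'$, then $\langle K,s\rangle$ is self-simulable.*

*Proof.* The group $\langle v,v'\rangle$ has trivial center, so $\langle v,s,v'\rangle=\langle v,v'\rangle\times\langle s\rangle$. This is the right-angled Artin group of the path $v-s-v'$. Apply Lemma 1 with $n=2$. ∎

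## §4 Self-simulable Artin groups

Let $S$ be a finite nonempty set. For distinct $s,t\in S$, let $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$. The *Artin group* $A$ is generated by $S$, with a relation $sts\cdots=tst\cdots$ of length $m_{st}$ on each side whenever $m_{st}<\infty$. Its graph $\Gamma$ has vertex set $S$ and an edge labelled $m_{st}$ for each such relation. We call an edge *heavy* if its label is at least $3$.

We identify a subset $T\subset S$ with the subgraph it spans. The subgroup $A_T$ generated by $T$ is the Artin group of this subgraph [L]. All finitely generated subgroups of $A$ are recursively presented, so §3 applies to them.

DEFINITION. A set $C\subset S$, possibly empty, is *abelian* if $m_{st}=2$ for all distinct $s,t\in C$. The graph $\Gamma$ is *prime* if $\Gamma\setminus C$ is connected or empty for every abelian $C$.

EXAMPLE. Let $D=\langle s,t\rangle$ be the dihedral Artin group of a heavy edge with label $m$, and put $w=st$.

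If $m=2k$, then $D=\langle s,w\mid sw^k=w^ks\rangle$. With $z=w^k$ we get
$$D=\langle s,z\rangle*_{\langle z\rangle}\langle w\rangle,\qquad D/\langle z\rangle=\mathbf Z*\mathbf Z/k.$$

If $m=2k+1$, put $x=w^ks$. Then $D=\langle x,w\mid x^2=w^m\rangle$. With $z=w^m$ we get
$$D=\langle x\rangle*_{\langle z\rangle}\langle w\rangle,\qquad D/\langle z\rangle=\mathbf Z/2*\mathbf Z/m.$$

In both cases $D$ is a generalized Baumslag–Solitar group, $z$ is central, and $s$ has infinite order modulo $z$. In particular $\langle s,z\rangle\cong\mathbf Z^2$.

Suppose that $T\subset S$ has three elements or contains no triangle. Let $T'$ be the graph obtained from $T$ by subdividing each heavy edge $st$ with a new vertex $z_{st}$. There is one exception: if $T=\{s,t,u\}$, the edge $st$ is heavy and $m_{us}=m_{ut}=2$, then we also join $u$ to $z_{st}$.

**Theorem 4** [JS]. *For some $N\ge1$, the assignment $s\mapsto s^{2N}$, $z_{st}\mapsto(st)^{m_{st}N}$ embeds the right-angled Artin group of $T'$ in $A_T$.*

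This is [JS, Theorem 1.1] when $A_T$ is locally reducible. The only other possibilities are the spherical types $A_3,B_3,H_3$, which are covered by [JS, Theorem 1.2]. There we have omitted one central generator.

We identify the vertices of $T'$ with their images in $A_T$. Note that the neighbors of $s^{2N}$ in $T'$ commute with $s$ itself. Also, if $m_{ab}\ne2$, then $A_{\{a,b\}}$ contains a free group of rank two and so is nonamenable.

We shall use one observation on graphs several times. Let $U$ be a connected set of vertices, and let $a,b\notin U$ be distinct vertices with neighbors in $U$. A shortest path $a,u_1,\dots,u_k,b$ with $k\ge1$ and all $u_i\in U$ has no chords, except possibly the edge $ab$. We call it a *shortest path through $U$*.

**Lemma 2.** *Suppose that $\Gamma$ is prime and that $m_{st}\ne2$ for at least two pairs $\{s,t\}$. Then $A_T$ is self-simulable for some nonabelian $T\subset S$.*

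*Proof.* Suppose first that some $T$ spans a cycle of length at least four, or a triangle with at least two heavy edges. Then $T'$ is a cycle of length at least four. By Theorems 3(2) and 4, it generates a self-simulable subgroup of $A_T$. For $s\in T$, the two neighbors of $s^{2N}$ in $T'$ generate a free group of rank two and commute with $s$. By Corollary 1 we may adjoin the elements of $T$ one at a time. Hence $A_T$ is self-simulable.

Now suppose that there is no such $T$. It suffices to find distinct vertices $a,b,c,d$ such that $m_{ab}\ne2$, $m_{cd}\ne2$, and the other four pairs commute. Then $A_{\{a,b\}}\times A_{\{c,d\}}$ is self-simulable by Theorem 3(1).

If $\Gamma$ is complete, take two heavy edges $ab$ and $cd$. No triangle has two heavy edges. So these edges are disjoint, and the four edges between them have label $2$.

If $\Gamma$ is not complete, take two nonadjacent vertices and a minimal set $C$ separating them. Let $U_1,U_2$ be their components in $\Gamma\setminus C$. By minimality, every vertex of $C$ has neighbors in both $U_1$ and $U_2$. Since $\Gamma$ is prime, there are $a,b\in C$ with $m_{ab}\ne2$.

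Take shortest paths from $a$ to $b$ through $U_1$ and through $U_2$. If $a$ and $b$ were not adjacent, these paths would form a chordless cycle of length at least four. So $ab$ is a heavy edge. Each path forms a chordless cycle with this edge, and therefore has just one interior vertex. Call these vertices $c\in U_1$ and $d\in U_2$. They are not adjacent. Both commute with $a$ and $b$, since no triangle has two heavy edges. ∎

**Theorem 5.** *For an Artin group $A$ the following are equivalent:*

1. *$A$ is self-simulable;*
2. *$A$ is not abelian and is not a proper amalgam over a finitely generated abelian subgroup;*
3. *$\Gamma$ is prime, and $m_{st}\ne2$ for at least two pairs $\{s,t\}$.*

*Proof.* (1)⇒(2) follows from Theorem 3(4).

(2)⇒(3). If an abelian set $C$ disconnects $\Gamma$, then $A$ is a proper amalgam over $A_C$. So $\Gamma$ is prime. Since $A$ is not abelian, $m_{st}\ne2$ for at least one pair. Suppose that this pair is unique. Then $S\setminus\{s,t\}$ is abelian, so $s$ and $t$ are adjacent. Thus $A=D\times\mathbf Z^r$ with $D$ dihedral. By the Example this is a proper amalgam over $\langle z\rangle\times\mathbf Z^r$, a contradiction.

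(3)⇒(1). By Lemma 2 there is a maximal nonabelian set $T\subset S$ such that $A_T$ is self-simulable. Assume that $T\ne S$. Let $U$ be a component of $\Gamma\setminus T$, and let $C$ be the set of vertices of $T$ with a neighbor in $U$. If $C$ were abelian, then $T\setminus C$ would be nonempty and $C$ would separate it from $U$. So there are $a,b\in C$ with $m_{ab}\ne2$.

Let $P=\{a,u_1,\dots,u_k,b\}$ be a shortest path through $U$. It spans a path or a cycle, so Theorem 4 applies to $P$. Delete the vertex $z_{ab}$ from $P'$, if it is present. What remains is a chordless path
$$a^{2N}=v_0,\ v_1,\ \dots,\ v_n=b^{2N},\qquad n\ge2.$$
Its vertices generate the right-angled Artin group of this path, and its ends lie in $A_T$. By Lemma 1, the group $\langle A_T,v_1,\dots,v_{n-1}\rangle$ is self-simulable.

Each $u_i^{2N}$ is an interior vertex of the path. Its two neighbors generate a free group of rank two and commute with $u_i$. By Corollary 1 we may adjoin $u_1,\dots,u_k$ one at a time. Hence $A_{T\cup P}$ is self-simulable, which contradicts the maximality of $T$. ∎

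EXAMPLE. The braid group on $n\ge2$ strands is self-simulable exactly when $n\ge4$.

## §5 Aperiodic colorings of Artin groups

Let $\chi:A\to\mathbf Z$ be the homomorphism that sends every generator to $1$. We verify the hypotheses of Theorem 2.

**Lemma 3.** *If $\Gamma$ is connected and has at least two vertices, then $\chi$ is a height.*

*Proof.* Take an edge $st$. The subgroup $\langle s,t\rangle$ if $m_{st}=2$, or $\langle s,z\rangle$ if the edge is heavy, is isomorphic to $\mathbf Z^2$ and is mapped onto $\mathbf Z$. By Proposition 2 it suffices to show that $\ker\chi$ is finitely generated. This is well known, and we recall the argument.

For an edge $st$ with label $m$, the kernel $N_{st}$ of $\chi$ on $\langle s,t\rangle$ is generated by the elements $e_i=s^its^{-i-1}$, $i\in\mathbf Z$. The Artin relation reads
$$e_0e_2e_4\cdots=e_1e_3e_5\cdots,$$
where each of $e_0,\dots,e_{m-1}$ occurs exactly once. Conjugating it by powers of $s$, we see that $e_0,\dots,e_{m-2}$ generate $N_{st}$.

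Let $N$ be the subgroup generated by all the $N_{st}$. Since $\Gamma$ is connected, $u^{\pm1}\in Ns^{\pm1}$ for all $u,s\in S$. As $s$ normalizes $N_{st}$, every generator $u$ normalizes $N$. The quotient $A/N$ is generated by the image of one generator, so $N=\ker\chi$. ∎

**Lemma 4.** *Let $\Gamma$ be prime with at least two vertices, and let $A$ have solvable word problem. Then $A$ admits a strongly aperiodic subshift of finite type, and $A_C$ is special in $A$ for every abelian $C\subset S$.*

*Proof.* Suppose first that $A$ is self-simulable. The first claim is then Theorem 3(3). By [CP], every shortest word for an element of $A_C$ uses only letters from $C$ and their inverses. So membership in $A_C$ is decidable. The subshift in the definition of a special subgroup is given by two kinds of rules:

- $\mu(gc)=\mu(g)$ for $c\in C$;
- $\mu(g)\mu(gh)=0$ for $h\notin A_C$.

These rules can be enumerated, so the subshift is sofic by Theorem 3(3).

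Now suppose that $A$ is not self-simulable. By Theorem 5, at most one pair of generators does not commute. As in the proof of that theorem, $A=D\times\mathbf Z^r$, where either $D=\langle s,t\rangle$ is dihedral and $r\ge0$, or $D$ is trivial and $r\ge2$.

By Proposition 2, each of the $r$ coordinate projections $A\to\mathbf Z$ is a height. The product of the corresponding subshifts is sofic, and its colorings are fixed only by elements of $D$. If $D$ is trivial, this proves the first claim. If $D$ is dihedral, then it admits a strongly aperiodic subshift of finite type $Y$, as does every generalized Baumslag–Solitar group other than $\mathbf Z$ [ABH]. We take a further product with $Y^A$.

For the second claim, write $A_C=C_1\times C_2$. Here $C_2$ is a coordinate subgroup of $\mathbf Z^r$, and by symmetry we may assume that $C_1$ is trivial or equals $\langle s\rangle$. We have
$$A\setminus A_C=(D\setminus C_1)\cdot\mathbf Z^r\ \cup\ D\cdot(\mathbf Z^r\setminus C_2).$$
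The set $\mathbf Z^r\setminus C_2$ is clearly rational. By Proposition 3 it remains to show that $D\setminus C_1$ is rational when $D$ is dihedral.

The normal forms in the free product $D/\langle z\rangle$ form a regular language. The normal forms of the powers of $s$ are the words $s^i$ if $m=2k$, and the words $(w^{-k}x)^i$ and $(xw^k)^i$, $i\ge0$, if $m=2k+1$. So the remaining normal forms also form a regular language. Let $L\subset D$ be its set of values. Then
$$D\setminus\langle s\rangle=L\cdot\langle z\rangle\ \cup\ \langle s\rangle\cdot\{z^j\mid j\ne0\},$$
$$D\setminus\{1\}=(D\setminus\langle s\rangle)\ \cup\ \{s^i\mid i\ne0\}.$$
Both sets are rational. ∎

**Lemma 5.** *Let $\Gamma$ be connected with at least two vertices. Then $A$ is the fundamental group of a finite tree of groups in which*

- *every vertex group is $A_T$ for a prime $T$ with at least two vertices;*
- *every edge group is $A_C$ for a nonempty abelian $C$ contained in both adjacent sets $T$.*

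*Moreover, every clique of $\Gamma$ lies in one of the sets $T$.*

*Proof.* We use induction on $|S|$. If $\Gamma$ is prime, take a tree with one vertex. Otherwise an abelian set $C$ disconnects $\Gamma$, and $C$ is nonempty since $\Gamma$ is connected. Write $S=S_1\cup S_2$, where $S_1,S_2$ are proper subsets, $S_1\cap S_2=C$, and no edge joins $S_1\setminus C$ to $S_2\setminus C$. Then
$$A=A_{S_1}*_{A_C}A_{S_2}.$$

Every component of $\Gamma\setminus C$ is adjacent to the clique $C$. So each $S_i$ is connected and has at least two vertices. Take the trees of groups for $S_1$ and $S_2$. Each has a vertex whose set contains $C$. Join these two vertices by an edge with group $A_C$. The last claim holds because every clique of $\Gamma$ lies in $S_1$ or in $S_2$. ∎

**Theorem 6.** *An Artin group admits a strongly aperiodic subshift of finite type if and only if it is one-ended and has solvable word problem.*

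*Proof.* An Artin group is infinite and finitely presented. If it admits such a subshift, then it is one-ended by [Co] and has solvable word problem by [J].

Conversely, let $A$ be one-ended with solvable word problem. Then $A$ is neither $\mathbf Z$ nor a nontrivial free product. So $\Gamma$ is connected and has at least two vertices. We apply Theorem 2 to the tree of groups from Lemma 5 and the homomorphism $\chi$.

Every edge group contains a standard generator, which gives hypothesis (1). Prime graphs are connected, so Lemma 3 gives (2). The vertex groups are finitely generated subgroups of $A$ and therefore have solvable word problem. Thus Lemma 4 gives (3) and (4). ∎

The word problem is solvable for Artin groups of FC type [Al], which include the spherical and the right-angled ones. It is also solvable for two-dimensional Artin groups [Ch] and for those of Euclidean type [MS].

**Corollary 2.** *Every one-ended Artin group that is of FC type, of Euclidean type, or two-dimensional admits a strongly aperiodic subshift of finite type. In particular this holds for the right-angled Artin group of every connected graph with at least two vertices.*

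Our subshifts involve many free choices, and we have made no attempt to control them. It would be interesting to know whether the subshift in Theorem 6 can always be chosen minimal.
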